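\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{tm}{Theorem}[section]
\newtheorem{prop}[tm]{Proposition}
\newtheorem{lm}[tm]{Lemma}
\newtheorem{cor}[tm]{Corollary}
\theoremstyle{definition}
\newtheorem{as}[tm]{Assumption}
\newtheorem{rk}[tm]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\KK}{\mathfrak K}
\newcommand{\cc}{\mathfrak c}
\newcommand{\sL}{\mathsf L}
\newcommand{\sK}{\mathsf K}
\newcommand{\ff}{\mathsf f}
\newcommand{\NN}{\mathcal N}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Weak convergence rate of the two-dimensional Ising--Kac Glauber dynamics to the dynamical $\Phi^4_2$ equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
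\maketitle

\begin{abstract}
The near-critical Glauber dynamics of the two-dimensional Ising model with Kac interaction of range $\gamma^{-1}$ is known to converge in law to the dynamical $\Phi^4_2$ equation, that is, to the renormalized stochastic Allen--Cahn equation. The existing proof gives no rate. We show that, at every fixed time and for smooth test functions on $H^{-1}$, the weak error is at most $\gamma^2$ times a power of $\log(1/\gamma)$, and that it is at least a multiple of $\gamma^2$. The spin system is treated as a numerical scheme and is compared with a regularized equation through the Kolmogorov equation of the latter. The one-sided Lipschitz constant of the regularized drift diverges as $\gamma\to0$, but we prove that the linearized flow grows only by a power of the logarithm. This gives the required regularity estimates. A pathwise comparison and a Malliavin integration by parts then remove the regularization.
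\end{abstract}

\noindent\textbf{AMS subject classifications.} 60H15, 60K35, 60H07, 60H35, 82C20.

\section{Introduction}

Close to the critical temperature, the fluctuations of the Glauber dynamics of the Ising--Kac model obey a nonlinear stochastic partial differential equation. In dimension one the limit is the stochastic Allen--Cahn equation \cite{BPRS93,FR95}. The higher-dimensional analogues were conjectured in \cite{GLP99}, and were proved by Mourrat and Weber \cite{MW17a} in dimension two and by Grazieschi, Matetski and Weber \cite{GMW23} in dimension three. See \cite{Ibe17,SW18} for other spin spaces, \cite{HI18} for the Gibbs measure, and \cite{Wu25,Zha26} for conservative dynamics. These works identify scaling limits, and we know of no result on the speed at which the Glauber dynamics approaches its nonlinear limit. Rates are available when either the spatial structure or the nonlinearity is absent. Stein's method gives the rate $n^{-1/2}$ for the equilibrium magnetization of $n$ critical Curie--Weiss spins \cite{CS11,EL10}, and a comparison of generators gives a rate for the Gaussian fluctuations of the exclusion process \cite{GK24}. In this paper we determine the rate in the two-dimensional theorem of Mourrat and Weber, up to a logarithmic factor.

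Let $\T^2=\R^2/\Z^2$, $\T_N=(N^{-1}\Z/\Z)^2$ and $\gamma=N^{-1/2}$. Let $K$ be the periodization of $\gamma^{-2}\KK(\cdot/\gamma)$, where $\KK$ satisfies Assumption \ref{as-ker}, and put $K_y=K(\cdot-y)$. A configuration $\sigma\in\{-1,1\}^{\T_N}$ defines the coarse-grained field
\begin{equation}\label{field}
X=\gamma^3\sum_{y\in\T_N}\sigma(y)K_y .
\end{equation}
In macroscopic time, the Glauber dynamics flips the spin at $y$ at rate
\begin{equation}\label{rate}
\tfrac12\gamma^{-2}\big(1-\sigma(y)\Theta(y)\big),\qquad \Theta=\tanh(\beta\gamma X),\qquad \beta=1+\gamma^2(\cc_\gamma+m).
\end{equation}
Here $m\in\R$, and $\cc_\gamma$ is the logarithmically divergent constant \eqref{cgamma}. The limit of $X(t)$ solves
\begin{equation}\label{phi4}
d\Phi=\big(\Delta\Phi+m\Phi-\tfrac13{:}\Phi^3{:}\big)dt+\sqrt2\,dW,\qquad \Phi(0)=x_0,
\end{equation}
where $W$ is a cylindrical Wiener process on $L^2(\T^2)$.

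We use the method by which Cui and Hong \cite{CH19} found the weak rate of finite elements for equations with one-sided Lipschitz drift; it builds on \cite{AL16,BG20,Deb11}. They replace the drift by a globally Lipschitz one that keeps a one-sided bound. They estimate the solution of the regularized Kolmogorov equation by splitting the first variation into the free flow and a remainder. Finally, they treat the irregular part of the weak error by Malliavin integration by parts. In our problem the hyperbolic tangent in \eqref{rate} supplies the regularized drift, and the role of the numerical scheme is played by a jump process.

Our first contribution is a stability estimate. Because of the renormalization, the one-sided Lipschitz constant of the regularized drift is of order $\log(1/\gamma)$. Gronwall's inequality on $[0,T]$ therefore loses a factor $\gamma^{-CT}$, which destroys any rate when $T$ is large. We prove that the true loss is a power of $\log(1/\gamma)$ (Proposition \ref{prop-J}). The proof splits a Wick square into a low-frequency part that is bounded below and a small high-frequency part. This idea is due to Nelson \cite{Nel66}, and a dynamical splitting of this kind appears in \cite{HR24}. Moment bounds for the linearization of \eqref{phi4} itself were obtained in \cite{KT22,TW20} by stopping time arguments.

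Our second and main contribution is the weak rate. Suppose that $\|X(0)\|_\infty$ and $\|x_0\|_\infty$ are bounded by a power of $\log(1/\gamma)$. We prove in Theorem \ref{main} that, for every $T>0$ and $\phi\in\mathcal C_b^4(H^{-1})$,
\[
\big|\E\phi(X(T))-\E\phi(\Phi(T))\big|\le C\|\phi\|_{\mathcal C_b^4}\big(\log\tfrac1\gamma\big)^p\big(\gamma^2+\|X(0)-x_0\|_{H^{-2}}\big).
\]
The choice $x_0=X(0)$ is allowed. Theorem \ref{lower} shows that the exponent $2$ is optimal for this class of test functions. Since there are $n=\gamma^{-4}$ spins, the rate is $n^{-1/2}$ up to logarithms, as in the Curie--Weiss model. The convergence theorem of \cite{MW17a} is not used in the proof.

Section \ref{sec-pre} fixes the assumptions and introduces the regularized equations. Section \ref{sec-str} contains the a priori estimates and a strong comparison of two regularizations. Section \ref{sec-wea} treats the Kolmogorov equation and proves the upper and lower bounds for the weak error.

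\section{Preliminaries}\label{sec-pre}

Frequencies $k$ range over $2\pi\Z^2$, and $\la k\ra=(1+|k|^2)^{1/2}$. We write $\|\cdot\|_\nu$ for the norm of $L^\nu(\T^2)$, $\|\cdot\|_T$ for the supremum norm on $[0,T]\times\T^2$, and $\|h\|_{H^s}^2=\sum_k\la k\ra^{2s}|\hat h(k)|^2$. The projection onto the frequencies $|k|\le n$ is $\Pi_n$, and $\Pi_n^\perp=I-\Pi_n$. The space $\mathcal C_b^4(H^{-1})$ consists of the real functions of class $\mathcal C^4$ with $\|\phi\|_{\mathcal C_b^4}=\max_{0\le j\le4}\sup_x\|D^j\phi(x)\|<\infty$. For $H^{-1}$-valued random variables we set
\[
\mathrm d(Y,Y')=\sup\big\{|\E\phi(Y)-\E\phi(Y')|:\ \|\phi\|_{\mathcal C_b^4}\le1\big\}.
\]
From now on $\|\phi\|_{\mathcal C_b^4}\le1$.

We fix $T>0$, $m\in\R$ and $q\ge2$. The positive constants $C,\kappa,p$ depend only on $T,m,q,\KK$ and may change from line to line, and $A\lesssim B$ means $A\le CB$. The scales $\gamma$ and $\ell$ are always smaller than a threshold that depends on the same data. We put $\Lambda_\ell=\log(1/\ell)$ and $\Lambda=\Lambda_\gamma$.

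\subsection{Main assumptions}

\begin{as}\label{as-ker}
The kernel $\KK\in\mathcal C_c^\infty(\R^2)$ is nonnegative and radial, with $\KK(0)=0$, $\int\KK=1$ and $\int|z|^2\KK(z)\,dz=4$.
\end{as}

The condition $\KK(0)=0$ excludes self-interaction, so that \eqref{rate} are the heat-bath rates of the Ising--Kac Gibbs measure. It is not used otherwise.

\begin{as}\label{as-ini}
The initial configuration and $x_0\in\mathcal C(\T^2)$ are deterministic, with $\|X(0)\|_\infty\le\Lambda^q$ and $\|x_0\|_\infty\le\Lambda^q$. We write $\epsilon_0=\|X(0)-x_0\|_{H^{-2}}$.
\end{as}

For a scale $\ell$, let $\lambda_k=\ell^{-2}(1-\hat\KK(\ell k))$ and $\mu_k=\min(|k|^2,\ell^{-2})$. The function $\hat\KK$ decays rapidly, is smaller than $1$ away from the origin, and equals $1-|\zeta|^2+O(|\zeta|^4)$ near $\zeta=0$. Considering $\ell|k|\le1$ and $\ell|k|>1$ separately, we get $\kappa\mu_k\le\lambda_k\le C\mu_k$ and
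\begin{equation}\label{symb}
\big|e^{-t\lambda_k}-e^{-t|k|^2}\big|+\big|\hat\KK(\ell k)e^{-t\lambda_k}-e^{-t|k|^2}\big|\lesssim\ell^2\mu_ke^{-\kappa t\mu_k},\qquad t\ge0 .
\end{equation}
We also write $K$ for convolution with $K$. The bounded operator $L=\gamma^{-2}(K-I)$ generates a Markov semigroup and has symbol $-\lambda_k$ with $\ell=\gamma$. With this choice of $\ell$, the constant in \eqref{rate} is
\begin{equation}\label{cgamma}
\cc_\gamma=\sum_{k\ne0}\frac{\hat\KK(\gamma k)^2}{\lambda_k}\lesssim\Lambda .
\end{equation}

For $\cc\in\R$, put $f_\cc(\xi)=(\cc+m)\xi-\xi^3/3$. Let $\Phi^n$ solve
\begin{equation}\label{phin}
d\Phi^n=\big(\Delta\Phi^n+f_{\cc^n}(\Phi^n)\big)dt+\sqrt2\,\Pi_ndW,\qquad \Phi^n(0)=x_0,\qquad \cc^n=\sum_{0<|k|\le n}|k|^{-2}.
\end{equation}
We need two facts about \eqref{phi4}, for which see \cite{DD03}, \cite[Section 3]{MW17a} and \cite{MW17b}. First, $\Phi^n(T)\to\Phi(T)$ in probability in $H^{-1}$ as $n\to\infty$. Second, $\Phi(T)-\sqrt2\int_0^Te^{(T-s)\Delta}dW(s)$ belongs to $L^2(\T^2)$ almost surely.

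\subsection{Glauber dynamics and its regularized equation}

For smooth $h$, let $|h|_j=\max_{|\alpha|\le j}\gamma^{|\alpha|}\|\partial^\alpha h\|_\infty$. The Poisson summation formula gives, for each fixed $j\ge3$,
\begin{equation}\label{riem}
\Big|\gamma^4\sum_{y\in\T_N}h(y)-\int_{\T^2}h\Big|\le\sum_{k\in2\pi N\Z^2\setminus\{0\}}|\hat h(k)|\lesssim\gamma^j|h|_j .
\end{equation}
By \eqref{field}, every configuration satisfies $|X|_7\lesssim\gamma^{-1}$, and hence $|\Theta|_7\lesssim1$.

Let $S=\gamma^3\sum_y\sigma(y)\delta_y$, so that $X=KS$. By \eqref{rate},
\begin{equation}\label{eqS}
dS=\gamma^{-2}\Big(-S+\gamma^3\sum_y\Theta(y)\delta_y\Big)dt+\sum_y\delta_y\,dM_y .
\end{equation}
The martingales $M_y$ have no common jumps, their jumps have size $2\gamma^3$, and $d\la M_y\ra\le4\gamma^4dt$. Applying $K$, we obtain
\begin{equation}\label{eqX}
dX=\big(LX+KF(X)+\mathcal E\big)dt+\sum_yK_y\,dM_y,\qquad F(\xi)=\gamma^{-3}\big(\tanh(\beta\gamma\xi)-\gamma\xi\big),
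\end{equation}
where $\mathcal E=\gamma^{-3}\big(\gamma^4\sum_y\Theta(y)K_y-K\Theta\big)$. Since $|K|_7\lesssim\gamma^{-2}$, the bound \eqref{riem} with $j=7$ gives
\begin{equation}\label{Ebound}
\|\mathcal E\|_\infty\lesssim\gamma^2 .
\end{equation}
From $F'(\xi)=\cc_\gamma+m-\beta\gamma^{-2}\tanh^2(\beta\gamma\xi)$ and Taylor's formula we get, for all $\xi\in\R$,
\begin{equation}\label{Fb}
\begin{gathered}
-\gamma^{-2}\le F'(\xi)\le\cc_\gamma+m,\qquad |F^{(j)}(\xi)|\lesssim\Lambda+\xi^2\quad(1\le j\le4),\\
|F(\xi)-f_{\cc_\gamma}(\xi)|+|F'(\xi)-f_{\cc_\gamma}'(\xi)|\lesssim\gamma^2(\Lambda+\xi^2)^3 .
\end{gathered}
\end{equation}
Our regularized equation is \eqref{eqX} with Gaussian noise and without $\mathcal E$:
\begin{equation}\label{reg}
dX^\gamma=\big(LX^\gamma+KF(X^\gamma)\big)dt+\sqrt2\,K\,dW,\qquad X^\gamma(0)=x .
\end{equation}
Its solution is denoted by $X^\gamma(t,x)$.

\subsection{Gaussian fields and Malliavin calculus}

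Let $(e_k)$ be the real Fourier basis, in which $\{e_k,e_{-k}\}=\{\sqrt2\cos(k\cdot z),\sqrt2\sin(k\cdot z)\}$ for $k\neq0$ and $e_0=1$. Write $W=\sum_ke_kB_k$. For a family of real functions $a=(a_k(t))$ with $a_k=a_{-k}$, define
\[
G^a(t)=\sum_ke_k\int_0^ta_k(t-r)\,dB_k(r),\qquad \cc^a=\sum_{k\ne0}\int_0^\infty a_k(t)^2dt .
\]
Then $\E G^a(t,z)^2=\sum_k\int_0^ta_k^2$ for every $z$. We use the families
\[
a^\ell_k(t)=\sqrt2\,\hat\KK(\ell k)e^{-t\lambda_k},\qquad b^n_k(t)=\sqrt2\,\mathbf 1_{|k|\le n}e^{-t|k|^2},
\]
for which $\cc^{a^\gamma}=\cc_\gamma$ and $\cc^{b^n}=\cc^n$. We say that $a$ is \emph{of scale $\ell$} if it is a convex combination of $a^\ell$, $b^{1/\ell}$ and $b^{2/\ell}$. If $a$ is of scale $\ell$ and $d$ is the difference of two families of scale $\ell$, then $a_0=\sqrt2$, $d_0=0$, and by \eqref{symb}
\[
|a_k(t)|+\ell^2|\partial_ta_k(t)|\lesssim\la\ell k\ra^{-8}e^{-\kappa t\mu_k},\qquad |d_k(t)|\lesssim\ell^2|k|^2\la\ell k\ra^{-8}e^{-\kappa t\mu_k}.
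\]
Since $\mu_k^{-1}\le|k|^{-2}\la\ell k\ra^2$, it follows that
\begin{equation}\label{asum}
\int_0^Ta_k^2\,dt\lesssim\la k\ra^{-2}\la\ell k\ra^{-2},\qquad \cc^a\lesssim\Lambda_\ell,\qquad \sum_{k\ne0}\int_0^\infty t\,a_k^2\,dt\lesssim1 .
\end{equation}
With $L^1=L^1(0,T)$, we also have
\begin{equation}\label{dsum}
\sum_{k\ne0}\Big(\|a_k\|_{L^1}\|d_k\|_{L^1}+\int_0^\infty(t+\la k\ra^{-2})|a_kd_k|\,dt\Big)\lesssim\sum_{k\ne0}\frac{\ell^2}{|k|^2\la\ell k\ra^{12}}\lesssim\ell^2\Lambda_\ell .
\end{equation}
The field $G^a$ has variance $O(\Lambda_\ell)$, and $\E|G^a(t,z)-G^a(t',z')|^2\lesssim\ell^{-6}(|t-t'|+|z-z'|)$. Dudley's entropy bound and Borell's inequality \cite{AT07} therefore give $\PP(\|G^a\|_T>C\Lambda_\ell+u)\le e^{-\kappa u^2/\Lambda_\ell}$ for $u>0$. In particular,
\begin{equation}\label{Gsup}
\PP(\|G^a\|_T>\Lambda_\ell^2)\le e^{-\Lambda_\ell^2},\qquad \E\|G^a\|_T^j\le C_j\Lambda_\ell^j\quad(j\ge1).
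\end{equation}

Let $\mathcal D_r^k$ be the Malliavin derivative with respect to $B_k$ at time $r$. For $Y\in\mathbb D^{1,2}$ and deterministic $h\in L^2(0,T)$, the integration by parts formula reads
\begin{equation}\label{ibp}
\E\Big[Y\int_0^Th(r)\,dB_k(r)\Big]=\int_0^Th(r)\,\E[\mathcal D_r^kY]\,dr .
\end{equation}
We also use hypercontractivity: $\|Y\|_{L^j(\Omega)}\le(j-1)\|Y\|_{L^2(\Omega)}$ for $j\ge2$ and $Y$ in the second Wiener chaos. See \cite{Nua06} for both facts.

\section{A priori estimates and strong convergence rate}\label{sec-str}

\subsection{A priori estimates}

We treat two cases together.
\begin{itemize}
\item \emph{Nonlocal case:} $\ell=\gamma$, $a=a^\gamma$ and $(\sL,\sK,\ff)=(L,K,F)$.
\item \emph{Local case:} $a$ is any family of scale $\ell$ and $(\sL,\sK,\ff)=(\Delta,I,f_{\cc^a})$.
\end{itemize}
Put $G=G^a$ and $P_t=e^{t\sL}\sK$. The operator $P_t$ is convolution with a probability density, also denoted by $P_t$, and
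\begin{equation}\label{Pk}
\sum_k\la k\ra^j|\hat P_t(k)|\lesssim t^{-1-j/2},\qquad j=0,1,\quad 0<t\le T+1 .
\end{equation}
In the nonlocal case, $t$ may be replaced by $t+\gamma^2$ on the right. For $x\in\mathcal C(\T^2)$, consider
\begin{equation}\label{DPD}
Y=G+v,\qquad v(t)=e^{t\sL}x+\int_0^tP_{t-s}\ff(Y(s))\,ds .
\end{equation}
In the nonlocal case $Y(t)=X^\gamma(t,x)$. In the local case with $x=x_0$ we write $Y=\Phi^a$; thus $\Phi^{b^n}=\Phi^n$.

A \emph{potential} is a bounded Borel function $V$ on $[0,T]\times\T^2$ which, in the nonlocal case, satisfies $V\ge-\gamma^{-2}$. Let $J(t,s)$ be the evolution operator of $\partial_t\eta=\sL\eta+\sK(V\eta)$, and put
\[
|J|=\sup_{0\le s\le t\le T}\ \sup_{1\le\nu\le\infty}\|J(t,s)\|_{L^\nu\to L^\nu}.
\]
The operator $J(t,s)$ preserves positivity and is increasing in $V$. In the local case this is classical. In the nonlocal case it follows from $L\eta+K(V\eta)=\gamma^{-2}(-\eta+K((1+\gamma^2V)\eta))$. Comparison with a constant potential gives
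\begin{equation}\label{crude}
|J|\le\exp(T\sup V^+).
\end{equation}

\begin{lm}\label{lm-max}
Let $g,\mathcal E$ be bounded Borel functions with $\|\mathcal E\|_T\le1$. Let $v$ be a bounded mild solution of $\partial_tv=\sL v+\sK\ff(g+v)+\mathcal E$ with $v(0)=x$. Then $\|v\|_T\le\|x\|_\infty+\|g\|_T+\Lambda_\ell+T$.
\end{lm}

\begin{proof}
The function $\ff$ is odd and concave on $[0,\infty)$, and $\ff(\Lambda_\ell)<0$ by \eqref{Fb} and \eqref{asum}. Hence $\ff\le0$ on $[\Lambda_\ell,\infty)$. Put $\bar v(t)=\|x\|_\infty+\|g\|_T+\Lambda_\ell+t$. The difference $\eta=\bar v-v$ solves $\partial_t\eta=\sL\eta+\sK(V\eta)+h$, where
\[
V=\int_0^1\ff'(g+v+\theta\eta)\,d\theta,\qquad h=1-\sK\ff(g+\bar v)-\mathcal E\ge0 .
\]
Since $V$ is a potential and $\eta(0)\ge0$, we get $\eta\ge0$. The lower bound follows by symmetry.
\end{proof}

The same bound holds on any interval of existence, so \eqref{DPD} has a unique global solution. We next estimate the spin system. For a measure $\nu$ on $\T^2$, put $\|\nu\|_*=\|(1-\gamma^2\Delta)^{-1}\nu\|_2$.

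\begin{lm}\label{lm-spin}
Under Assumptions \ref{as-ker} and \ref{as-ini}, we have $\|S(t)\|_*\lesssim\gamma^{-1}$ and
\[
\PP(\|X\|_T>\Lambda^{q+1})\le e^{-\Lambda^2},\qquad \int_0^T\E\|S(t)\|_*^2\,dt\lesssim\Lambda^p .
\]
\end{lm}

\begin{proof}
We are in the nonlocal case. By \eqref{eqX}, $X=Z+v$ with
\begin{equation}\label{Zv}
Z(t,z)=\sum_y\int_0^tP_{t-s}(z-y)\,dM_y(s),\qquad v(t)=e^{tL}X(0)+\int_0^te^{(t-s)L}\big(KF(X)+\mathcal E\big)ds .
\end{equation}
For fixed $(t,z)$, the variable $Z(t,z)$ is the terminal value of a martingale with jumps bounded by $C\gamma$. Since $\gamma^4\sum_yP_s(z-y)\lesssim1$, its predictable variation is at most $C\int_0^T\|P_s\|_\infty ds\lesssim\Lambda$. A martingale with jumps at most $b$ and predictable variation at most $w$ exceeds $u$ with probability at most $\exp(-u^2/(2w+2bu))$ \cite[Lemma 2.1]{vdG95}. Thus $\PP(|Z(t,z)|>\Lambda^2)\le2e^{-\kappa\Lambda^3}$.

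Take a grid of mesh $\gamma^6$ in $[0,T]\times\T^2$. The functions $\partial_tv$, $\nabla v$ and $\nabla X$ are deterministically $O(\gamma^{-5})$, and one flip changes $X$ by $O(\gamma)$. The total flip rate is at most $\gamma^{-6}$. Hence the number of flips between two consecutive grid times exceeds $\Lambda^3$ with probability at most $1/\lfloor\Lambda^3\rfloor!$. A union bound gives $\|Z\|_T\le\Lambda^2+1$ outside an event of probability $e^{-\Lambda^2}$. Lemma \ref{lm-max} with $g=Z$ and \eqref{Ebound} now give the bound on $X$.

Let $h$ be a function on $\T_N$. The Fourier coefficients of $\gamma^4\sum_yh(y)\delta_y$ are $2\pi N$-periodic, and their squared moduli sum to at most $\max|h|^2$ over one period. Since $\sum_{j\in\Z^2}\la\gamma(k+2\pi Nj)\ra^{-4}\lesssim1$, we get $\|\gamma^4\sum_yh(y)\delta_y\|_*\lesssim\max|h|$. Therefore $\|S\|_*\lesssim\gamma^{-1}$ and $\|\gamma^3\sum_y\Theta(y)\delta_y\|_*\lesssim\|X\|_\infty$.

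Now solve \eqref{eqS} by variation of constants. Each Fourier coefficient of $\sum_y\delta_y\int_0^te^{-(t-s)/\gamma^2}dM_y(s)$ has second moment at most $2\gamma^2$, and $\gamma^2\sum_k\la\gamma k\ra^{-4}\lesssim1$. Consequently
\[
\E\|S(t)\|_*^2\lesssim\gamma^{-2}e^{-2t/\gamma^2}+\E\|X\|_T^2+1 .
\]
The tail bound and $\|X\|_T\lesssim\gamma^{-1}$ give $\E\|X\|_T^2\lesssim\Lambda^p$. It remains to integrate in $t$.
\end{proof}

For the potential $\ff'(Y)$, the estimate \eqref{crude} only gives $|J|\le\ell^{-p}$. The next lemma shows that the growth of $J$ is governed by local averages of $V$ instead of its supremum.

\begin{lm}\label{lm-av}
Let $V$ be a potential with $\|V\|_T\le M$, where $M\ge1$. Put $\rho=M^{-4}$ and $\bar V(s)=\sup_z(P_\rho V(s))^+(z)$. Then $|J|\lesssim M\exp(\int_0^T\bar V(s)\,ds)$.
\end{lm}

\begin{proof}
Let $\tau=M^{-2}$ and $s\le r\le t\le s+\tau$. Duhamel's formula gives $\|J(r,s)1-1\|_\infty\le eM\tau$, and then
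\[
J(t,s)1=1+\int_s^tP_{t-r}\big(V(r)J(r,s)1\big)dr\le1+\int_s^tP_{t-r}V(r)\,dr+e\tau .
\]
If $t-r\ge\rho$, then $P_{t-r}V(r)=e^{(t-r-\rho)\sL}P_\rho V(r)\le\bar V(r)$. The remaining values of $r$ contribute at most $M\rho\le\tau$. By positivity,
\[
\|J(t,s)\|_{L^\infty\to L^\infty}=\|J(t,s)1\|_\infty\le\exp\Big(\int_s^t\bar V+4\tau\Big).
\]
Composing at most $T/\tau+1$ such operators, we bound $\|J(t,s)\|_{L^\infty\to L^\infty}$ by $C\exp(\int_0^T\bar V)$ for all $s\le t$.

For the $L^1$ bound, let $\psi(s)=J(t,s)^*h$, so that $-\partial_s\psi=\sL\psi+V\sK\psi$. The function $\sK\psi$ solves the equation that defines $J$, with time reversed. Hence $\|\sK\psi(s)\|_\infty\lesssim\exp(\int_0^T\bar V)\|h\|_\infty$. Duhamel's formula for $\psi$ gives the same bound for $\psi$, with an extra factor $1+TM$. The lemma follows by duality and the Riesz--Thorin theorem.
\end{proof}

Put $M=\Lambda_\ell^{3q+10}$. We call a continuous function $u$ \emph{regular} if
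\[
\|u\|_T\le M,\qquad \|\Pi_j^\perp u(s)\|_2\le\frac{M}{j\sqrt s}\quad\text{for }0<s\le T,\ 1\le j\le\ell^{-1}.
\]
Regular functions form a convex set. Suppose that $\|x\|_\infty\le\Lambda_\ell^{q+2}$ and $\|G\|_T\le\Lambda_\ell^2$. Then the solution of \eqref{DPD} satisfies
\begin{equation}\label{good}
\|Y\|_T+\|v\|_T\le\Lambda_\ell^{q+3},\qquad v\text{ is regular}.
\end{equation}
Indeed, the first bound is Lemma \ref{lm-max}. It gives $\|\ff(Y)\|_T\lesssim\Lambda_\ell^{3q+9}$, and for $j\le\ell^{-1}$ we have $\|\Pi_j^\perp v(s)\|_2\le e^{-\kappa j^2s}\|x\|_2+Cj^{-2}\|\ff(Y)\|_T$.

\begin{prop}\label{prop-J}
In both cases there is an event $\Omega_0$ with $\PP(\Omega_0^c)\le2e^{-\Lambda_\ell^2}$ on which $\|G\|_T\le\Lambda_\ell^2$ and the following holds. If $u$ is regular and $V$ is a potential such that
\begin{equation}\label{Vcond}
\|V\|_T\le M,\qquad V\le\cc^a+m+1-(G+u)^2,
\end{equation}
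then $|J|\lesssim\Lambda_\ell^p$.
\end{prop}

\begin{proof}
Let $\rho=M^{-4}$ and $n=M^{12}$; note that $n\le\ell^{-1}$. Put
\[
G_<=\Pi_nG,\qquad G_>=G-G_<,\qquad Q=G^2-G_<^2-\E[G^2-G_<^2].
\]
We have $(G+u)^2\ge(G+u)^2-(G_<+u)^2=G^2-G_<^2+2G_>u$. Thus \eqref{Vcond} implies
\begin{equation}\label{Vsplit}
\bar V(s)\le|m|+1+\big(\cc^a-\E G(s)^2\big)^++\E G_<(s)^2+\|P_\rho Q(s)\|_\infty+2\|P_\rho(G_>u)(s)\|_\infty .
\end{equation}
The term $(\cc^a-\E G(s)^2)^+$ is at most $\sum_{k\ne0}\int_s^\infty a_k^2$, so its integral over $s$ is bounded by \eqref{asum}. Also by \eqref{asum}, $\E G_<(s)^2\lesssim\log n\lesssim\log\Lambda_\ell$.

Next, let $w_j=\E|\hat G(s,j)|^2\lesssim\la j\ra^{-2}$. Wick's formula and the Cauchy--Schwarz inequality give, for every $k$,
\[
\E|\hat Q(s,k)|^2\le2\sum_{\substack{j+j'=k\\ \max(|j|,|j'|)>n}}w_jw_{j'}\le4\Big(\sum_{|j|>n}w_j^2\Big)^{1/2}\Big(\sum_jw_j^2\Big)^{1/2}\lesssim n^{-1}.
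\]
Let $I=\int_0^T\|P_\rho Q(s)\|_\infty ds$. By \eqref{Pk}, Minkowski's inequality and hypercontractivity, the norm of $I$ in $L^{\Lambda_\ell^2}(\Omega)$ is at most $C\Lambda_\ell^2\rho^{-1}n^{-1/2}\le1/e$. Hence $\PP(I>1)\le e^{-\Lambda_\ell^2}$. We take $\Omega_0=\{I\le1,\ \|G\|_T\le\Lambda_\ell^2\}$, which has the stated probability by \eqref{Gsup}.

For the last term in \eqref{Vsplit}, fix $z$ and let $h=P_\rho(z-\cdot)$. The product $\Pi_{n/2}h\cdot\Pi_{n/2}u$ is orthogonal to $G_>$. On $\Omega_0$, the bound \eqref{Pk} therefore gives
\[
|\la hu(s),G_>(s)\ra|\le\big(\|h\|_\infty\|\Pi_{n/2}^\perp u(s)\|_2+\|\Pi_{n/2}^\perp h\|_\infty\|u(s)\|_2\big)\|G(s)\|_2
\lesssim\Big(\frac{M}{\rho n\sqrt s}+\frac{M}{\rho^{3/2}n}\Big)M\lesssim\frac1{\sqrt s}.
\]
Altogether $\int_0^T\bar V\lesssim\log\Lambda_\ell$ on $\Omega_0$, and Lemma \ref{lm-av} finishes the proof.
\end{proof}

\begin{cor}\label{cor-N}
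Let $Y$ solve \eqref{DPD}, let $J$ correspond to $V=\ff'(Y)$, and put $\NN=\Lambda_\ell+\|Y\|_T+|J|$. For every $j\ge1$,
\[
\E\NN^j\le C_j\Lambda_\ell^{pj}\quad\text{if }\|x\|_\infty\le\Lambda_\ell^{q+2},\qquad\qquad \E\NN^j\le C_j\ell^{-pj}\quad\text{if }\|x\|_\infty\le\ell^{-2}.
\]
\end{cor}

\begin{proof}
The moments of $\|Y\|_T$ are controlled by Lemma \ref{lm-max} and \eqref{Gsup}. Since $V\le C\Lambda_\ell$, the estimate \eqref{crude} gives $|J|\le\ell^{-p}$ everywhere. This proves the second bound. If $\|x\|_\infty\le\Lambda_\ell^{q+2}$, then \eqref{good} and \eqref{Fb} show that \eqref{Vcond} holds on $\Omega_0$ with $u=v$. So $|J|\lesssim\Lambda_\ell^p$ on $\Omega_0$, while $\PP(\Omega_0^c)$ is smaller than any power of $\ell$.
\end{proof}

\subsection{Strong convergence rate}

We now compare the nonlocal equation with the local equation that has the same Gaussian part.

\begin{tm}\label{strong}
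Under Assumptions \ref{as-ker} and \ref{as-ini},
\[
\E\big\|X^\gamma(T,X(0))-\Phi^{a^\gamma}(T)\big\|_2\lesssim\Lambda^p(\gamma^2+\epsilon_0).
\]
\end{tm}

\begin{proof}
Write $X^\gamma=G+v$, $\Phi^{a^\gamma}=G+w$, $\zeta=v-w$ and $f=f_{\cc_\gamma}$. Let $P_t$, $J$ and $\Omega_0$ be those of the nonlocal case. The event $\Omega_0^c$ contributes $O(\gamma^2)$, by Lemma \ref{lm-max}, \eqref{Gsup} and the Cauchy--Schwarz inequality. We therefore work on $\Omega_0$, where \eqref{good} holds for both solutions.

Subtracting the two mild formulations gives $\zeta(t)=R(t)+\int_0^tP_{t-s}(V\zeta)(s)\,ds$, where $V=\int_0^1F'(G+w+\theta\zeta)\,d\theta$ and
\begin{align*}
R(t)&=e^{tL}(X(0)-x_0)+(e^{tL}-e^{t\Delta})x_0+\int_0^tP_{t-s}(F-f)(G+w)(s)\,ds\\
&\quad+\int_0^t\big(P_{t-s}-e^{(t-s)\Delta}\big)f(G+w)(s)\,ds .
\end{align*}
By \eqref{symb}, the operators $e^{tL}-e^{t\Delta}$ and $P_t-e^{t\Delta}$ have norm at most $C\gamma^2/(t+\gamma^2)$ on $L^2$. Moreover, $e^{-t\lambda_k}\lesssim(\la k\ra^{-2}+\gamma^2)/(t+\gamma^2)$ for $t\le T$. Together with \eqref{Fb} and \eqref{good}, these bounds yield
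\[
\|R(t)\|_2\lesssim\Lambda^p\,\frac{\gamma^2+\epsilon_0}{t+\gamma^2}.
\]
By \eqref{Fb} and Jensen's inequality, $V$ satisfies \eqref{Vcond} with the regular function $u=(v+w)/2$. Hence $|J|\lesssim\Lambda^p$. The theorem now follows from
\[
\zeta(T)=R(T)+\int_0^TJ(T,s)K\big(V(s)R(s)\big)ds .\qedhere
\]
\end{proof}

\section{Regularity of the Kolmogorov equation and weak convergence rate}\label{sec-wea}

\subsection{Regularity of the Kolmogorov equation}

For $x\in H^2$, set $U(t,x)=\E\phi(X^\gamma(t,x))$. For fixed $\gamma$, the drift $x\mapsto Lx+KF(x)$ is a smooth map of $H^2$ into itself whose derivatives of every order are bounded, and $K:L^2\to H^2$ is Hilbert--Schmidt. Thus $U$ is of class $\mathcal C^4$ in $x$ and $\mathcal C^1$ in $t$. It is a classical solution \cite[Chapter 9]{DZ14} of
\begin{equation}\label{kol}
\partial_tU=\mathcal L^\gamma U:=DU\cdot\big(Lx+KF(x)\big)+\int_{\T^2}D^2U\cdot(K_y,K_y)\,dy,\qquad U(0,\cdot)=\phi .
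\end{equation}
A spin flip moves $X$ in a direction $K_y$. We call $h$ a \emph{bump} if $h=\gamma^{|\alpha|}\partial^\alpha K_y$ for some $y\in\T^2$ and $|\alpha|\le3$.

\begin{prop}\label{prop-kol}
Let $0\le t\le T$, $x\in H^2$ and $\|x\|_\infty\le\Lambda^{q+2}$. For $h\in H^2$, $j\in\{2,3,4\}$ and bumps $h_1,\dots,h_j$,
\[
|DU(t,x)\cdot h|\lesssim\Lambda^p\|h\|_\infty,\qquad |D^jU(t,x)\cdot(h_1,\dots,h_j)|\lesssim\Lambda^p\gamma^{-2(j-2)} .
\]
If only $\|x\|_\infty\le\gamma^{-2}$, the same bounds hold with $\gamma^{-p}$ in place of $\Lambda^p$.
\end{prop}

\begin{proof}
Let $V$, $J$ and $\NN$ be as in Corollary \ref{cor-N}, in the nonlocal case. The first bound follows from $DU(t,x)\cdot h=\E[D\phi(X^\gamma(t))\cdot J(t,0)h]$.

For a nonempty set $I\subset\{1,\dots,j\}$, let $\eta_I$ be the derivative of $X^\gamma$ with respect to $x$ in the directions $h_i$, $i\in I$. We claim that
\begin{equation}\label{var}
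\begin{gathered}
\gamma^2\|\eta_I\|_T+\int_0^T\|\eta_I(t)\|_\infty dt\lesssim\NN^p\gamma^{-2(|I|-1)},\\
\sup_{t\le T}\big(\|\eta_I(t)\|_1+\|\eta_I(t)\|_{H^{-1}}\big)\lesssim\NN^p\gamma^{-2(|I|-2)^+}.
\end{gathered}
\end{equation}

A bump satisfies $\|h\|_1\lesssim1$ and $|\hat h(k)|\lesssim\la\gamma k\ra^{-8}$. Hence $\|h\|_{H^{-1}}\lesssim\Lambda^{1/2}$ and $\|e^{tL}h\|_\infty\lesssim(t+\gamma^2)^{-1}$. As in \cite{CH19}, we separate the free flow:
\[
J(t,0)h=e^{tL}h+\int_0^tJ(t,s)K\big(V(s)e^{sL}h\big)ds .
\]
The integral is $O(\NN^p)$ in $L^\infty$. This proves \eqref{var} for $|I|=1$.

For $|I|\ge2$,
\[
\eta_I(t)=\int_0^tJ(t,s)K\Gamma_I(s)\,ds,\qquad \Gamma_I=\sum_\pi F^{(|\pi|)}(X^\gamma)\prod_{B\in\pi}\eta_B,
\]
where $\pi$ ranges over the partitions of $I$ into at least two blocks. By \eqref{Fb}, $|F^{(|\pi|)}(X^\gamma)|\lesssim\NN^2$. We argue by induction on $|I|$. Estimating one factor $\eta_B$ in $L^1(0,T;L^\infty)$ and the others in $\|\cdot\|_T$ gives the first of the bounds
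\[
\int_0^T\|\Gamma_I\|_\infty ds\lesssim\NN^p\gamma^{-2(|I|-1)},\qquad \int_0^T\|\Gamma_I\|_1ds\lesssim\NN^p\gamma^{-2(|I|-2)} .
\]
For the second, we estimate one further factor in $L^\infty(0,T;L^1)$. These bounds imply the $L^\infty$ and $L^1$ estimates in \eqref{var}. The $H^{-1}$ estimate follows from $\eta_I(t)=\int_0^tP_{t-s}(V\eta_I+\Gamma_I)\,ds$ and $\|P_tg\|_{H^{-1}}\lesssim\Lambda^{1/2}\|g\|_1$.

Finally, the chain rule gives
\[
D^jU(t,x)\cdot(h_1,\dots,h_j)=\sum_\pi\E\big[D^{|\pi|}\phi(X^\gamma(t))\cdot(\eta_B(t))_{B\in\pi}\big],
\]
where $\pi$ now ranges over all partitions of $\{1,\dots,j\}$. Since $\sum_{B\in\pi}(|B|-2)^+\le j-2$, the assertions follow from \eqref{var} and Corollary \ref{cor-N}.
\end{proof}

\subsection{Weak convergence rate}

The first step replaces the spin flips by Gaussian noise. If the spins were estimated in absolute value, the second and third order terms of the generator would be of size $\gamma$. The missing factor $\gamma$ comes from Lemma \ref{lm-spin}, because the spins are summed against functions that vary only on the scale $\gamma$.

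\begin{tm}\label{weak-spin}
Under Assumptions \ref{as-ker} and \ref{as-ini}, $\mathrm d\big(X(T),X^\gamma(T,X(0))\big)\lesssim\gamma^2\Lambda^p$.
\end{tm}

\begin{proof}
A flip at $y$ changes $X$ by $-2\gamma^3\sigma(y)K_y$. The generator of the spin system therefore acts on $U$ by
\[
\mathcal LU=\frac1{2\gamma^2}\sum_y\big(1-\sigma(y)\Theta(y)\big)\big[U\big(X-2\gamma^3\sigma(y)K_y\big)-U(X)\big].
\]
Dynkin's formula and \eqref{kol} give
\begin{equation}\label{dyn}
\E\phi(X(T))-U(T,X(0))=\E\int_0^T(\mathcal L-\mathcal L^\gamma)U(T-t,X(t))\,dt .
\end{equation}
Put $u_j(y)=D^jU(T-t,X(t))\cdot(K_y,\dots,K_y)$. We expand $\mathcal LU$ to third order and use $\sigma(y)^2=1$ and \eqref{eqX}. This gives
\[
(\mathcal L-\mathcal L^\gamma)U=DU\cdot\mathcal E+\Big(\gamma^4\sum_yu_2(y)-\int u_2\Big)-\gamma\la S,\Theta u_2\ra-\frac23\gamma^4\la S,u_3\ra+\frac23\gamma^7\sum_y\Theta(y)u_3(y)+R_4 .
\]
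The remainder $R_4$ is bounded by $C\gamma^6$ times the supremum of $|D^4U(T-t,x)\cdot(K_y,K_y,K_y,K_y)|$ over all $y$ and all $x\in H^2$ with $\|x-X(t)\|_\infty\le C\gamma$.

Assume first that $\|X(t)\|_\infty\le\Lambda^{q+1}$. Proposition \ref{prop-kol} and the Leibniz rule give
\[
|u_2|_3\lesssim\Lambda^p,\qquad |u_3|_3\lesssim\gamma^{-2}\Lambda^p,\qquad |R_4|\lesssim\gamma^2\Lambda^p .
\]
The first two terms of the expansion are $O(\gamma^2\Lambda^p)$, by \eqref{Ebound} and \eqref{riem}. So is the fifth, because $\|\Theta\|_\infty\lesssim\gamma\Lambda^p$ and the sum has $\gamma^{-4}$ terms. For the other two terms we use
\[
|\la S,h\ra|\le\|S\|_*\|(1-\gamma^2\Delta)h\|_2 .
\]
This bounds the fourth term by $C\gamma^2\Lambda^p\|S\|_*$. Since $X=KS$, we have $\gamma^{|\alpha|}\|\partial^\alpha X\|_2\lesssim\|S\|_*$ for $|\alpha|\le2$. The chain rule and $\gamma^2\|\nabla X\|_\infty\lesssim1$ then give $\gamma^{|\alpha|}\|\partial^\alpha\Theta\|_2\lesssim\gamma\|S\|_*$ for $|\alpha|\le2$. So the third term is at most $C\gamma^2\Lambda^p\|S\|_*^2$. We have shown that
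\[
|(\mathcal L-\mathcal L^\gamma)U(T-t,X(t))|\lesssim\gamma^2\Lambda^p\big(1+\|S(t)\|_*^2\big).
\]

For an arbitrary configuration, $\|X(t)\|_\infty+\|S(t)\|_*\lesssim\gamma^{-1}$, and the last part of Proposition \ref{prop-kol} bounds the integrand in \eqref{dyn} by $C\gamma^{-p}$. Inserting these two bounds in \eqref{dyn} and applying Lemma \ref{lm-spin}, we obtain the result.
\end{proof}

The second step changes the Gaussian part of the local equation. After an integration by parts, the most singular term cancels against the change of the renormalization constant.

\begin{prop}\label{weak-gauss}
Let $a^{(0)},a^{(1)}$ be of scale $\ell$, and let $\|x_0\|_\infty\le\Lambda_\ell^q$. Then
\[
\mathrm d\big(\Phi^{a^{(0)}}(T),\Phi^{a^{(1)}}(T)\big)\lesssim\ell^2\Lambda_\ell^p .
\]
\end{prop}

\begin{proof}
Let $d=a^{(1)}-a^{(0)}$ and $a=a^{(0)}+\theta d$ for $\theta\in[0,1]$. Then $a$ is of scale $\ell$. Write $Y=\Phi^a$, and let $V=\cc^a+m-Y^2$, $J$ and $\NN$ be as in Corollary \ref{cor-N}.

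Equation \eqref{DPD} makes sense with any bounded Borel function in place of $G$, and with any constant in place of $\cc^a$. It thus defines $\phi(Y(T))=\mathcal A(G^a,\cc^a)$ for a functional $\mathcal A$ of class $\mathcal C^2$. For bounded $g$, put
\[
\omega[g](t)=\int_0^tJ(t,s)\big(V(s)g(s)\big)ds,\qquad \eta[g]=g+\omega[g],
\]
and
\[
\mathcal R(g)=D\phi(Y(T))\cdot\int_0^TJ(T,s)\big(Y(s)g(s)\big)ds .
\]
Then
\begin{equation}\label{Rom}
\|\omega[g]\|_T+|\mathcal R(g)|\lesssim\NN^p\int_0^T\|g(s)\|_\infty ds .
\end{equation}
Differentiating \eqref{DPD}, with $D\mathcal A$ denoting the derivative in the first argument, we find
\begin{gather*}
\partial_\cc\mathcal A=\mathcal R(1),\qquad D\mathcal A\cdot g=D\phi(Y(T))\cdot\eta[g](T),\\
D^2\mathcal A\cdot(g,g')=D^2\phi(Y(T))\cdot\big(\eta[g](T),\eta[g'](T)\big)-2\mathcal R\big(\eta[g]\eta[g']\big).
\end{gather*}
For fixed $\ell$ these derivatives grow at most polynomially in $\|G^a\|_T$, by Lemma \ref{lm-max} and \eqref{crude}. This justifies differentiation under the expectation and the Malliavin chain rule below.

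We have $\partial_\theta G^a=G^d$ and $\partial_\theta\cc^a=2\sum_k\int_0^\infty a_kd_k$. Put
\[
g_{k,r}(t)=\mathbf 1_{t>r}\,a_k(t-r)e_k=\mathcal D_r^kG^a(t),\qquad g'_{k,r}(t)=\mathbf 1_{t>r}\,d_k(t-r)e_k .
\]
With $\psi=D\phi(Y(T))$, the first derivative of $\mathcal A$ is
\[
D\mathcal A\cdot G^d=\la\psi,G^d(T)\ra+\int_0^T\la V(t)J(T,t)^*\psi,G^d(t)\ra\,dt .
\]
We apply \eqref{ibp} to each Fourier coefficient of $G^d(T)$ and $G^d(t)$, and obtain
\begin{equation}\label{interp}
\frac{d}{d\theta}\E\phi(Y(T))=\partial_\theta\cc^a\,\E\mathcal R(1)+\sum_{k\ne0}\int_0^T\E\big[D^2\mathcal A\cdot(g_{k,r},g'_{k,r})\big]dr .
\end{equation}
We split the right-hand side into three parts.

The first part consists of $\partial_\theta\cc^a\,\mathcal R(1)$ and the terms $-2\mathcal R(g_{k,r}g'_{k,r})$. Since $e_k^2+e_{-k}^2=2$,
\[
\partial_\theta\cc^a-2\sum_{k\ne0}\int_0^Tg_{k,r}(t)g'_{k,r}(t)\,dr=2\sum_{k\ne0}\int_t^\infty a_k(s)d_k(s)\,ds .
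\]
By \eqref{Rom}, this part is at most $C\NN^p\sum_{k\ne0}\int_0^\infty s|a_kd_k|\,ds$.

The second part consists of the terms $-2\mathcal R(g\,\omega[g']+g'\omega[g]+\omega[g]\omega[g'])$ with $g=g_{k,r}$ and $g'=g'_{k,r}$. By \eqref{Rom}, it is at most $C\NN^p\sum_{k\ne0}\|a_k\|_{L^1}\|d_k\|_{L^1}$.

The third part consists of the terms containing $D^2\phi$. We have
\[
\|\eta[g_{k,r}](T)\|_{H^{-1}}\le\la k\ra^{-1}|a_k(T-r)|+C\NN^p\|a_k\|_{L^1},
\]
and the same bound holds for $g'_{k,r}$ with $d_k$ in place of $a_k$. After integration in $r$, this part is at most
\[
C\NN^p\sum_{k\ne0}\Big(\la k\ra^{-2}\int_0^T|a_kd_k|\,ds+\|a_k\|_{L^1}\|d_k\|_{L^1}\Big).
\]

By \eqref{dsum} and Corollary \ref{cor-N}, the derivative \eqref{interp} is $O(\ell^2\Lambda_\ell^p)$, uniformly in $\theta$. Integration over $\theta\in[0,1]$ completes the proof.
\end{proof}

We can now prove the main result.

\begin{tm}\label{main}
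Let $T>0$, $m\in\R$ and $q\ge2$, and let Assumptions \ref{as-ker} and \ref{as-ini} hold. There are constants $C,p,\gamma_0>0$, depending only on $T,m,q,\KK$, such that for all $\gamma=N^{-1/2}\le\gamma_0$,
\[
\mathrm d\big(X(T),\Phi(T)\big)\le C\big(\log\tfrac1\gamma\big)^p\big(\gamma^2+\|X(0)-x_0\|_{H^{-2}}\big).
\]
\end{tm}

\begin{proof}
Theorems \ref{weak-spin} and \ref{strong} give $\mathrm d(X(T),\Phi^{a^\gamma}(T))\lesssim\Lambda^p(\gamma^2+\epsilon_0)$. Let $\ell_j=2^{-j}\gamma$, so that $\|x_0\|_\infty\le\Lambda_{\ell_j}^q$ for all $j\ge0$. We apply Proposition \ref{weak-gauss} to the pair $(a^\gamma,b^{1/\gamma})$ at scale $\gamma$, and to the pairs $(b^{1/\ell_j},b^{2/\ell_j})$ at scale $\ell_j$. For every $i\ge1$ this gives
\[
\mathrm d\big(\Phi^{a^\gamma}(T),\Phi^{1/\ell_i}(T)\big)\lesssim\sum_{j\ge0}4^{-j}\gamma^2(\Lambda+j)^p\lesssim\gamma^2\Lambda^p .
\]
As $i\to\infty$, the solution $\Phi^{1/\ell_i}(T)$ of \eqref{phin} converges to $\Phi(T)$ in probability in $H^{-1}$. Since each test function is bounded and continuous, the estimate passes to the limit.
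\end{proof}

\begin{rk}
Take $x_0=X(0)$ and $\phi(x)=\chi(\la x,1\ra)$ with $\chi\in\mathcal C_b^4(\R)$. The theorem then compares the law of the rescaled magnetization $\gamma^3\sum_y\sigma_T(y)$ with that of $\la\Phi(T),1\ra$, with error $O(\gamma^2\Lambda^p)$.
\end{rk}

The last result shows that the power of $\gamma$ in Theorem \ref{main} cannot be improved.

\begin{tm}\label{lower}
Let Assumptions \ref{as-ker} and \ref{as-ini} hold, with $x_0$ independent of $\gamma$. Then
\[
\liminf_{\gamma\to0}\gamma^{-2}\,\mathrm d\big(X(T),\Phi(T)\big)>0 .
\]
\end{tm}

\begin{proof}
Choose a smooth function $\chi$ on $[0,\infty)$ with $0\le\chi(s)\le s$, such that $\chi(s)=s$ on $[0,1]$ and $\chi$ is constant on $[2,\infty)$. The functions $\phi_n(x)=\chi(\|\Pi_n^\perp x\|_{H^{-1}}^2)$ are bounded in $\mathcal C_b^4(H^{-1})$, uniformly in $n$.

Let $G_T=\sqrt2\int_0^Te^{(T-s)\Delta}dW(s)$. The variable $n^2\|\Pi_n^\perp G_T\|_{H^{-1}}^2$ has variance $O(n^{-2})$, and its mean tends to $\lim_nn^2\sum_{|k|>n}|k|^{-4}=1/(4\pi)$. Since $\Phi(T)-G_T\in L^2$, we also have $n\|\Pi_n^\perp(\Phi(T)-G_T)\|_{H^{-1}}\to0$ almost surely. Hence $n^2\phi_n(\Phi(T))\to1/(4\pi)$ in probability. By Fatou's lemma,
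\[
\liminf_{n\to\infty}n^2\,\E\phi_n(\Phi(T))\ge\frac1{4\pi}.
\]

Now let $n=A/\gamma$ with $A\ge1$ fixed, and use the decomposition \eqref{Zv}. For $|k|>n$,
\[
\E|\hat Z(T,k)|^2\le4\int_0^T|\hat P_s(k)|^2ds\lesssim\gamma^2\la\gamma k\ra^{-16}.
\]
Furthermore, $\|\Pi_n^\perp v(T)\|_2\lesssim e^{-\kappa T/\gamma^2}\Lambda^q+\gamma^2(\|F(X)\|_T+1)$. By Lemma \ref{lm-spin}, the second moment of the right-hand side is $O(\gamma^4\Lambda^p)$. Thus
\[
\E\phi_n(X(T))\le\E\|\Pi_n^\perp X(T)\|_{H^{-1}}^2\le C\gamma^2A^{-16}+o(\gamma^2).
\]
It follows that
\[
\liminf_{\gamma\to0}\gamma^{-2}\big(\E\phi_n(\Phi(T))-\E\phi_n(X(T))\big)\ge\frac1{4\pi A^2}-\frac{C}{A^{16}},
\]
which is positive for large $A$.
\end{proof}

\begin{rk}
The lower bound concerns the distance $\mathrm d$, and its test function depends on $\gamma$. The exponent $p$ in Theorem \ref{main} depends on $T$, and we do not claim that it is optimal. Our results concern a fixed time, smooth kernels and initial fields of polylogarithmic size. The qualitative theorem of \cite{MW17a} holds on path space and allows $\mathcal C^2$ kernels and distributional initial data.
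\end{rk}

\begin{thebibliography}{99}\small

\bibitem{AT07} R.~J. Adler and J.~E. Taylor, \emph{Random fields and geometry}, Springer, New York, 2007.

\bibitem{AL16} A.~Andersson and S.~Larsson, \emph{Weak convergence for a spatial approximation of the nonlinear stochastic heat equation}, Math. Comp. \textbf{85} (2016), 1335--1358.

\bibitem{BPRS93} L.~Bertini, E.~Presutti, B.~R\"udiger, and E.~Saada, \emph{Dynamical fluctuations at the critical point: convergence to a nonlinear stochastic PDE}, Teor. Veroyatnost. i Primenen. \textbf{38} (1993), 689--741.

\bibitem{BG20} C.-E. Br\'ehier and L.~Gouden\`ege, \emph{Weak convergence rates of splitting schemes for the stochastic Allen--Cahn equation}, BIT \textbf{60} (2020), 543--582.

\bibitem{CS11} S.~Chatterjee and Q.-M. Shao, \emph{Nonnormal approximation by Stein's method of exchangeable pairs with application to the Curie--Weiss model}, Ann. Appl. Probab. \textbf{21} (2011), 464--483.

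\bibitem{CH19} J.~Cui and J.~Hong, \emph{Strong and weak convergence rates of a spatial approximation for stochastic partial differential equation with one-sided Lipschitz coefficient}, SIAM J. Numer. Anal. \textbf{57} (2019), 1815--1841.

\bibitem{DD03} G.~Da~Prato and A.~Debussche, \emph{Strong solutions to the stochastic quantization equations}, Ann. Probab. \textbf{31} (2003), 1900--1916.

\bibitem{DZ14} G.~Da~Prato and J.~Zabczyk, \emph{Stochastic equations in infinite dimensions}, second ed., Cambridge University Press, 2014.

\bibitem{Deb11} A.~Debussche, \emph{Weak approximation of stochastic partial differential equations: the nonlinear case}, Math. Comp. \textbf{80} (2011), 89--117.

\bibitem{EL10} P.~Eichelsbacher and M.~L\"owe, \emph{Stein's method for dependent random variables occurring in statistical mechanics}, Electron. J. Probab. \textbf{15} (2010), 962--988.

\bibitem{FR95} J.~Fritz and B.~R\"udiger, \emph{Time dependent critical fluctuations of a one dimensional local mean field model}, Probab. Theory Related Fields \textbf{103} (1995), 381--407.

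\bibitem{GK24} B.~Gess and V.~Konarovskyi, \emph{A quantitative central limit theorem for the simple symmetric exclusion process}, preprint (2024).

\bibitem{GLP99} G.~Giacomin, J.~L. Lebowitz, and E.~Presutti, \emph{Deterministic and stochastic hydrodynamic equations arising from simple microscopic model systems}, in Stochastic partial differential equations: six perspectives, Amer. Math. Soc., 1999, 107--152.

\bibitem{GMW23} P.~Grazieschi, K.~Matetski, and H.~Weber, \emph{The dynamical Ising--Kac model in 3D converges to $\Phi^4_3$}, arXiv:2303.10242.

\bibitem{HI18} M.~Hairer and M.~Iberti, \emph{Tightness of the Ising--Kac model on the two-dimensional torus}, J. Stat. Phys. \textbf{171} (2018), 632--655.

\bibitem{HR24} M.~Hairer and T.~Rosati, \emph{Global existence for perturbations of the 2D stochastic Navier--Stokes equations with space-time white noise}, Ann. PDE \textbf{10} (2024).

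\bibitem{Ibe17} M.~Iberti, \emph{Convergence of Glauber dynamic on Ising-like models with Kac interaction to $\Phi^{2n}_2$}, arXiv:1708.00948.

\bibitem{KT22} F.~Kunick and P.~Tsatsoulis, \emph{Gradient-type estimates for the dynamic $\varphi^4_2$-model}, preprint (2022).

\bibitem{MW17a} J.-C. Mourrat and H.~Weber, \emph{Convergence of the two-dimensional dynamic Ising--Kac model to $\Phi^4_2$}, Comm. Pure Appl. Math. \textbf{70} (2017), 717--812.

\bibitem{MW17b} J.-C. Mourrat and H.~Weber, \emph{Global well-posedness of the dynamic $\Phi^4$ model in the plane}, Ann. Probab. \textbf{45} (2017), 2398--2476.

\bibitem{Nel66} E.~Nelson, \emph{A quartic interaction in two dimensions}, in Mathematical theory of elementary particles, MIT Press, 1966, 69--73.

\bibitem{Nua06} D.~Nualart, \emph{The Malliavin calculus and related topics}, second ed., Springer, Berlin, 2006.

\bibitem{SW18} H.~Shen and H.~Weber, \emph{Glauber dynamics of 2D Kac--Blume--Capel model and their stochastic PDE limits}, J. Funct. Anal. \textbf{275} (2018), 1321--1367.

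\bibitem{TW20} P.~Tsatsoulis and H.~Weber, \emph{Exponential loss of memory for the 2-dimensional Allen--Cahn equation with small noise}, Probab. Theory Related Fields \textbf{177} (2020), 257--322.

\bibitem{vdG95} S.~van~de~Geer, \emph{Exponential inequalities for martingales, with application to maximum likelihood estimation for counting processes}, Ann. Statist. \textbf{23} (1995), 1779--1801.

\bibitem{Wu25} Z.~Wu, \emph{Fluctuating hydrodynamics of the Ising--Kac--Kawasaki model and nonlinear fluctuations near criticality}, arXiv:2511.15263.

\bibitem{Zha26} Q.~Zhang, \emph{Stochastic Cahn--Hilliard equation and $\phi^4_1$ Gibbs measure from one-dimensional Ising--Kac--Kawasaki dynamics}, arXiv:2603.29923.

\end{thebibliography}
\end{document}
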